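# Locally convex pd-examples: an exact criterion, σ-compactness and large weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine in ZFC all pairs $(\operatorname{pd}(X),|X|)$ for which $X$ is a locally convex space with $\operatorname{pd}(X)<d(X)$. This gives a necessary and sufficient condition for the existence of a connected Tychonoff pd-example. Juhász, van Mill, Soukup and Szentmiklóssy obtained such a condition under Shelah's Strong Hypothesis; we show that theirs can fail to be necessary without it. We also construct, consistently, a σ-compact locally convex pd-example and a locally convex space of weight $2^{2^{\operatorname{pd}(X)}}$. These results answer questions of Juhász, Soukup and Szentmiklóssy.

## 1. Introduction

A set *pins down* a family of sets if it meets every member. The *pinning down number* $\operatorname{pd}(X)$ is the least cardinal $\lambda$ such that every neighbourhood assignment on $X$ is pinned down by at most $\lambda$ points. It lies between the cellularity and the density $d(X)$. A *pd-example* is a space with $\operatorname{pd}(X)<d(X)$.

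Let $\Delta(X)$ be the least size of a nonempty open set, and call $X$ *neat* if $\Delta(X)=|X|$. Let $\mathbf S$ be the class of singular cardinals that are not strong limit. Put
$$u(\kappa,\lambda)=\operatorname{cf}\big([\kappa]^{\le\lambda},\subseteq\big).$$
All spaces are Hausdorff, and locally convex spaces are real.

### Previous results

We use the numbering of the arXiv versions of [JSS] and [JMSS].

Juhász, Soukup and Szentmiklóssy [JSS] proved that a pd-example exists if and only if $\mathbf S\neq\emptyset$. Their Theorem 3.3 gives a neat zero-dimensional $X$ with $|X|=\kappa$ and $\operatorname{pd}(X)\le\lambda<d(X)$ whenever
$$\operatorname{cf}\mu\le\lambda<\mu\le\kappa<\operatorname{pp}(\mu)\le2^\lambda$$
for some $\mu$.

Juhász, van Mill, Soukup and Szentmiklóssy [JMSS] proved the following.

- If $\mathbf S\ne\emptyset$, some abelian topological group is a pd-example.
- If some $\mu\in\mathbf S$ satisfies $\mu\ge\mathfrak c$, some locally convex space is a pd-example.
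- Under Shelah's Strong Hypothesis (SSH), the existence of a connected Tychonoff pd-example implies that there is such a $\mu$.

To my knowledge these are the best previous results. The following questions were raised in [JSS].

- *Problem 2.7.* Does $\operatorname{pd}=d$ hold for regular spaces that are σ-compact, Lindelöf, countably compact, or monotonically normal?
- *Problem 3.7.* If there is a neat Hausdorff pd-example of regular cardinality, is there a zero-dimensional one?
- *Problem 4.3.* Does $w(X)\le2^{\operatorname{pd}(X)}$ hold for regular spaces?

### New results

**Theorem A.** *For infinite cardinals $\lambda<\kappa$, the following are equivalent.*

- (a) $\kappa<u(\kappa,\lambda)\le2^\lambda$.
- (b) *There is a neat regular $X$ with $|X|=\kappa$ and $\operatorname{pd}(X)=\lambda<d(X)$.*
- (c) *Some dense subgroup $X$ of the Cantor cube of weight $2^\lambda$ satisfies*
$$|X|=\kappa,\qquad \operatorname{pd}(X)=\lambda,\qquad d(X)=\lambda^+. \tag{1}$$

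*If $\kappa\ge\mathfrak c$, they are also equivalent to:*

- (d) *Some dense linear subspace of $\mathbb R^{2^\lambda}$ satisfies* (1).

*If $\kappa^\omega=\kappa$, they are also equivalent to:*

- (e) *Some connected, countably compact, dense subgroup of $(\mathbb R/\mathbb Z)^{2^\lambda}$ satisfies* (1).

This gives an unconditional form of the characterization in [JMSS].

**Theorem B.** *The following are equivalent in ZFC.*

- (i) *There is a connected Tychonoff pd-example.*
- (ii) *There is a pd-example $X$ with $\Delta(X)\ge\mathfrak c$.*
- (iii) *There is a locally convex pd-example.*
- (iv) *Either some $\mu\in\mathbf S$ satisfies $\mu\ge\mathfrak c$, or $u(\mathfrak c,\lambda)>\mathfrak c$ for some infinite $\lambda<\mathfrak c$.*

*Relative to a supercompact cardinal, it is consistent that the second alternative in* (iv) *holds and the first fails.*

The next two consistency results need no large cardinals.

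**Theorem C.** *It is consistent with CH that there is a σ-compact locally convex space $V$ with*
$$\operatorname{pd}(V)=\aleph_\omega<d(V)=|V|=\aleph_{\omega+\omega}.$$
*It is also consistent that locally convex pd-examples exist but regular σ-compact ones do not.*

**Theorem D.** *Each of the following is consistent.*

- (i) *Some zero-dimensional abelian group $V$ has $\operatorname{pd}(V)=\omega$ and $w(V)=2^{\mathfrak c}$.*
- (ii) *Some locally convex space $V$ has $\operatorname{pd}(V)=\omega_1$ and $w(V)=2^{2^{\omega_1}}$.*

Theorem D answers Problem 4.3 negatively. It is sharp, since regular spaces satisfy $w\le2^d\le2^{2^{\operatorname{pd}}}$ by (F4) below. Corollary 2 answers Problem 3.7, as stated above, positively. Theorems C and A(e) give consistent counterexamples for the first three classes in Problem 2.7. For the fourth class the answer is positive (Proposition 7).

### Quoted facts

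- **(F1)** Any family of at most $\Delta(X)$ nonempty open sets is pinned down by at most $\operatorname{pd}(X)$ points [JMSS, Lemma 2.1].
- **(F2)** Every pd-example has a neat open subspace that is a pd-example [JSS, Lemma 2.2].
- **(F3)** $|X|\le2^{2^{\operatorname{pd}(X)}}$ [JSS, Theorem 4.1].
- **(F4)** A regular space satisfies $d(X)<2^{\operatorname{pd}(X)}$. A regular pd-example satisfies $\Delta(X)<2^{\operatorname{pd}(X)}$ [JSS, Theorems 4.8 and 4.9].
- **(F5)** A neat pd-example satisfies $u(|X|,\operatorname{pd}(X))>|X|$ [JSS, Lemma 2.3].

Every topological vector space is neat, since countably many dilates of any neighbourhood of $0$ cover it. Every infinite subgroup of a compact group is neat, since finitely many translates of any nonempty open subset cover it.

## 2. A linear construction

Let $\mathbb F$ be $\mathbb R$ or the discrete field $\mathbb F_2$. Let $L$ be an infinite set, and let $B\subseteq\mathbb F^L$ be infinite and linearly independent. For $x\in L$ put $\hat x=(f(x))_{f\in B}$, and define
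$$V(L,B)=\operatorname{span}\{\hat x:x\in L\}\subseteq\mathbb F^B,$$
with the topology inherited from the product. A set $S\subseteq L$ *detects* a function $f$ if $f|S$ is not identically zero.

**Lemma 1.** *Let $V=V(L,B)$, let $\kappa\ge|L|\cdot|\mathbb F|$, and let $\lambda$ be infinite.*

1. *$V$ is neat and dense in $\mathbb F^B$. Moreover, $|V|\le\kappa$ and $w(V)=|B|$.*
2. *Suppose that for every family of at most $\kappa$ nonzero members of $\operatorname{span}B$, some set of size at most $\lambda$ detects them all. Then every family of at most $\kappa$ nonempty open subsets of $V$ is pinned down by at most $\lambda$ points. In particular, $\operatorname{pd}(V)\le\lambda$.*
3. *If an infinite set $S$ detects every nonzero member of $\operatorname{span}B$, then $d(V)\le|S|$.*
4. *Let $\delta$ be uncountable. If for every $S\in[L]^{<\delta}$ some $f\in B$ vanishes on $S$, then $d(V)\ge\delta$.*

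*Proof.* Let $D_S$ be the span of $\{\hat x:x\in S\}$ over the prime field of $\mathbb F$. Then $|D_S|\le|S|+\omega$.

Suppose $F\subseteq B$ is finite and $S$ detects every nonzero member of $\operatorname{span}F$. No nonzero linear form on $\mathbb F^F$ annihilates all the vectors $\hat x|F$ with $x\in S$, so these vectors span $\mathbb F^F$. Hence $D_S$ meets every nonempty basic open set that depends only on the coordinates in $F$.

Taking $S=L$ shows that $V$ is dense, and (3) follows in the same way. For (2), shrink the given open sets to basic ones, depending on finite sets $F_j$. Then apply the hypothesis to the at most $\kappa$ nonzero members of $\bigcup_j\operatorname{span}F_j$.

The bound on $|V|$ is clear, and neatness was noted above. Passing to a dense subspace of a regular space preserves the character of its points. Thus $\chi(0,V)=|B|$, and so $w(V)=|B|$.

For (4), any $D\in[V]^{<\delta}$ lies in the span of $\{\hat x:x\in S\}$ for some $S\in[L]^{<\delta}$. If $f\in B$ vanishes on $S$, then the nonempty open set $\{v\in V:v(f)\ne0\}$ misses $D$. ∎

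By Hausdorff's theorem, $\lambda\setminus\{0\}$ carries an independent family of $2^\lambda$ sets. Add $0$ to each set and take characteristic functions. This gives $2^\lambda$ linearly independent elements of $\mathbb F^\lambda$, all with value $1$ at $0$.

## 3. The exact criterion

The use of an independent family on blocks of size $\lambda$ comes from [JSS, Theorem 3.3]. We replace the reduced products used there by the ideal $[\kappa]^{\le\lambda}$, so that the construction matches the necessary condition (F5).

### Proof of Theorem A

If $\kappa\le2^\lambda$, then $u(\kappa,\lambda)\le\kappa^\lambda=2^\lambda$. So (a) is equivalent to the conjunction of $\kappa\le2^\lambda$ and $\kappa<u(\kappa,\lambda)$. Hence (b) implies (a), by (F4) and (F5). Each of (c), (d) and (e) implies (b), since those spaces are neat and regular.

**From (a) to (c) and (d).** Take $\mathbb F=\mathbb F_2$ for (c) and $\mathbb F=\mathbb R$ for (d). In either case $|\mathbb F|\le\kappa$. Since $\kappa^\lambda=2^\lambda$, there is a linearly independent family
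$$(e_C:C\in[\kappa]^{\le\lambda})$$
in $\mathbb F^\lambda$ with $e_C(0)=1$ for all $C$.

Let $L=(\kappa\times\lambda)\sqcup J$, where $|J|=\lambda$. Define $f_C\in\mathbb F^L$ to be zero on $J$ and to satisfy
$$f_C(\alpha,i)=\begin{cases}0&\text{if }\alpha\in C,\\ e_C(i)&\text{if }\alpha\notin C.\end{cases}$$
Let $B$ consist of all the $f_C$ and the characteristic functions $\chi_j$ of the points $j\in J$.

Consider a nontrivial linear combination $g$ of these functions. Let $C(g)$ be the union of those $C$ for which $f_C$ has a nonzero coefficient, so that $|C(g)|\le\lambda$. If some $f_C$ has a nonzero coefficient, then $\{\alpha\}\times\lambda$ detects $g$ for every $\alpha\in\kappa\setminus C(g)$. Otherwise $J$ detects $g$. Therefore, for $D\subseteq\kappa$,
$$D\not\subseteq C(g)\quad\Longrightarrow\quad(D\times\lambda)\cup J\text{ detects }g. \tag{2}$$
In particular, $B$ is linearly independent and has size $2^\lambda$. Put $V=V(L,B)$.

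*Cardinality.* The $f_C$-coordinate of $\widehat{(\alpha,0)}$ is $0$ if $\alpha\in C$ and $1$ otherwise. These $\kappa$ points are therefore distinct, and $|V|=\kappa$.

*Density.* Every subset of $L$ of size at most $\lambda$ lies in a set $(C\times\lambda)\cup J$ with $|C|\le\lambda$, on which $f_C$ vanishes. So $d(V)\ge\lambda^+$. Taking $D=\lambda^+$ in (2) gives the reverse inequality.

*Pinning down number.* Let $g_\xi$, for $\xi<\kappa$, be nonzero members of $\operatorname{span}B$. Since $u(\kappa,\lambda)>\kappa$, some $D\in[\kappa]^{\le\lambda}$ is contained in no $C(g_\xi)$. By (2), Lemma 1(2) applies, and $\operatorname{pd}(V)\le\lambda$.

Each point of $V$ lies in only finitely many of the nonempty open sets $\{v:v(\chi_j)\ne0\}$, $j\in J$. So (F1) gives $\operatorname{pd}(V)\ge\lambda$.

**From (a) to (e).** Suppose $\kappa^\omega=\kappa$. Then $\kappa\ge\mathfrak c$, and (a) forces $\lambda>\omega$. Let $G_0$ be the image in $(\mathbb R/\mathbb Z)^B$ of the real space $V$ above. It is a dense connected subgroup. It has size $\kappa$, because the points $\frac12\widehat{(\alpha,0)}$ have distinct images.

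Let $H$ be the union of the closures of the countable subgroups of $G_0$. Then $H$ is a group, and each countable subset of $H$ lies in a compact subgroup of $H$.

Using $\kappa^\omega=\kappa$, build an increasing chain $(G_\xi)_{\xi<\omega_1}$ of subgroups of $H$ of size $\kappa$ such that every countably infinite subset of $G_\xi$ has an accumulation point in $G_{\xi+1}$. Its union $G$ is countably compact and has size $\kappa$.

Since $G_0$ is dense in $G$, the group $G$ is connected and $d(G)\le\lambda^+$. The property that any $\kappa$ nonempty open sets are pinned down by $\lambda$ points passes from $V$ to its continuous image $G_0$, and then to $G$. So $\operatorname{pd}(G)\le\lambda$.

Any $\lambda$ points of $G$ lie in the closure of $\lambda$ points of $G_0$, so some coordinate $f_C$ vanishes on all of them. Thus $d(G)=\lambda^+$. Finally, each point of $H$ has only countably many nonzero coordinates $\chi_j$. Since $\lambda>\omega$, (F1) gives $\operatorname{pd}(G)\ge\lambda$. ∎

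For example, add $\aleph_{\omega_1+1}$ Cohen subsets of $\omega_1$ to a model of GCH. Then $\lambda=\omega_1$ and $\kappa=\aleph_{\omega_1}$ satisfy $\kappa^\omega=\kappa\le2^\lambda$. The diagonal argument in the proof of Theorem B gives $u(\kappa,\lambda)>\kappa$. So a countably compact connected group can be a pd-example.

**Corollary 2.** *If there is a neat Hausdorff pd-example of size $\kappa$, then* (a) *holds for some infinite $\lambda<\kappa$. Hence some neat zero-dimensional group of size $\kappa$ is a pd-example.*

*Proof.* Let $\nu<\kappa$ be the pinning down number of the given space. It is infinite, since an infinite Hausdorff space has infinite cellularity. By (F5), $u(\kappa,\nu)>\kappa$. If $\kappa\le2^\nu$, take $\lambda=\nu$.

Otherwise take $\lambda=2^\nu<\kappa$. Then $\kappa\le2^\lambda$ by (F3). Also
$$\kappa<u(\kappa,\nu)\le u(\kappa,\lambda)\cdot\lambda^\nu=u(\kappa,\lambda)\cdot\lambda,$$
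so $u(\kappa,\lambda)>\kappa$. ∎

### Proof of Theorem B

Clearly (iii) implies (i). Also (i) implies (ii), because a connected Tychonoff space with more than one point has $\Delta\ge\mathfrak c$.

**(ii) implies (iv).** By (F2) and Corollary 2, condition (a) holds for some $\kappa\ge\mathfrak c$ and $\lambda<\kappa$. Let $\mu$ be least with $u(\mu,\lambda)>\kappa$. Then $\lambda<\mu\le\kappa$. If $\operatorname{cf}\mu>\lambda$, then
$$u(\mu,\lambda)\le\sum_{\alpha<\mu}u(|\alpha|,\lambda)\le\kappa,$$
a contradiction. So $\operatorname{cf}\mu\le\lambda<\mu\le2^\lambda$, and $\mu\in\mathbf S$.

If $\mu\ge\mathfrak c$, the first alternative holds. Otherwise $\lambda<\mathfrak c$ and $u(\mathfrak c,\lambda)\ge u(\mu,\lambda)>\kappa\ge\mathfrak c$.

**(iv) implies (iii).** Under the second alternative, apply Theorem A with $\kappa=\mathfrak c$.

Under the first, choose $\lambda$ with $\operatorname{cf}\mu\le\lambda<\mu\le2^\lambda$. Let $(\mu_i)_{i<\operatorname{cf}\mu}$ be cofinal in $\mu$. Given sets $C_\xi\in[\mu]^{\le\lambda}$ for $\xi<\mu$, pick $x_i\in\mu\setminus\bigcup_{\xi<\mu_i}C_\xi$. No $C_\xi$ contains all the $x_i$. Thus $u(\mu,\lambda)>\mu$, and Theorem A applies with $\kappa=\mu$.

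**The consistency statement.** Relative to a supercompact cardinal, there can be a strong limit cardinal $\mu$ of cofinality $\omega_1$ with $2^\mu>\mu^+$ (Magidor [M1, M2]). Force GCH at all cardinals $\ge\mu^+$ by the standard iteration, which adds no $\mu^+$-sequences. In the resulting model,
$$\mu^\omega=\mu\qquad\text{and}\qquad\mu^+<2^\mu=\mu^{\omega_1}\le u(\mu,\omega_1)\cdot2^{\omega_1}.$$
Hence $u(\mu,\omega_1)>\mu^+$.

Now add $\mu^+$ Cohen reals. Then $\mathfrak c=\mu^+$, and GCH holds at all cardinals $\ge\mathfrak c$. So every singular cardinal $\ge\mathfrak c$ is strong limit, and the first alternative fails.

By the countable chain condition, every $\mu^+$-sequence of members of $[\mu]^{\le\omega_1}$ is covered term by term by such a sequence from the model before the Cohen forcing. The latter sequence is not cofinal. Hence $u(\mathfrak c,\omega_1)\ge u(\mu,\omega_1)>\mathfrak c$ in the extension. ∎

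## 4. A σ-compact example

### Small compact spaces from gaps

We identify functions with their graphs. Let $\nu$ be infinite and let $\theta>\nu$ be regular. By a *$(\nu,\theta)$-gap* we mean a sequence $(p_\alpha)_{\alpha<\theta}$ of partial functions from $\nu$ to $\{0,1\}$ with the following properties.

- **(G1)** The set $I=\{p_\alpha\setminus p_\beta:\alpha<\beta<\theta\}$ has size at most $\nu$.
- **(G2)** If $\alpha<\beta$, then $\operatorname{dom}p_\beta\setminus\operatorname{dom}p_\alpha$ is infinite.
- **(G3)** No $t:\nu\to\{0,1\}$ extends $p_\alpha$ for unboundedly many $\alpha$.

The next lemma adapts to larger cardinals the idea behind the compact ccc nonseparable spaces of Bell [B] and Todorčević [T].

**Lemma 3.** *If there is a $(\nu,\theta)$-gap, then there are a compact space $K$ with $|K|\le2^\nu\cdot\theta$ and continuous functions $h_\alpha:K\to\{0,1\}$, $\alpha<\theta$, such that:*

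- **(K1)** *For each $z\in K$, we have $h_\alpha(z)=0$ for all sufficiently large $\alpha$.*
- **(K2)** *For each $\gamma<\theta$, there is $S_\gamma\in[K]^{\le\nu}$ such that the functions $h_\alpha|S_\gamma$, $\alpha<\gamma$, are linearly independent over $\mathbb R$.*

*Proof.* For $t:\nu\to\{0,1\}$ define $\varphi(t)=(x_t,y_t)\in\{0,1\}^\theta\times\{0,1\}^I$ by
$$x_t(\alpha)=1\iff p_\alpha\subseteq t,\qquad y_t(q)=1\iff q\subseteq t.$$
Let $K$ be the closure of the range of $\varphi$, and put $h_\alpha(x,y)=x(\alpha)$. Any statement about finitely many coordinates that holds on the range of $\varphi$ also holds on $K$.

*Proof of (K1).* If $(x,y)\in K$, then the functions $p_\alpha$ with $x(\alpha)=1$ are pairwise compatible. They therefore have a common total extension, and (G3) applies.

*The size of $K$.* For $\alpha<\beta$ and $(x,y)\in K$ we have
$$x(\alpha)=1\ \Longrightarrow\ y(p_\alpha\setminus p_\beta)=1,$$
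$$x(\beta)=y(p_\alpha\setminus p_\beta)=1\ \Longrightarrow\ x(\alpha)=1.$$
Consequently, if $(x,y),(x',y)\in K$ and $x(\alpha)=x'(\beta)=1$ with $\alpha\le\beta$, then $x'(\alpha)=1$. So a point $(x,y)\in K$ is determined by $y$ and the ordinal $\sup\{\alpha+1:x(\alpha)=1\}$. By (G1), $|K|\le2^\nu\cdot\theta$.

*Proof of (K2).* Fix a total function $t_\gamma\supseteq p_\gamma$. Let $T_\gamma$ consist of the functions obtained by overwriting $t_\gamma$ with a member of $I$ and then changing finitely many values. Put $S_\gamma=\varphi[T_\gamma]$. This set has size at most $\nu$.

Let $\alpha_0<\dots<\alpha_k<\gamma$. Overwriting $t_\gamma$ with $p_{\alpha_0}\setminus p_\gamma$ gives an extension of $p_{\alpha_0}$. By (G2), choose distinct points
$$i_l\in\operatorname{dom}p_{\alpha_l}\setminus\operatorname{dom}p_{\alpha_0}\qquad(1\le l\le k),$$
and reset the value at $i_l$ to $1-p_{\alpha_l}(i_l)$. We obtain $t\in T_\gamma$ with $h_{\alpha_0}(\varphi(t))=1$ and $h_{\alpha_l}(\varphi(t))=0$ for $l\ge1$. So no combination of $h_{\alpha_0},\dots,h_{\alpha_k}$ with nonzero coefficients vanishes on $S_\gamma$. ∎

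**Proposition 4.** *Let $\omega\le\lambda<\theta_0<\theta_1<\cdots$, with each $\theta_n$ regular, and let $\kappa=\sup_n\theta_n$. Suppose that for each $n$ there is a $(\nu_n,\theta_n)$-gap with $\nu_n\le\lambda$ and $2^{\nu_n}\le\kappa$. Then there is a σ-compact locally convex space $V$ with $\operatorname{pd}(V)\le\lambda$ and $d(V)=|V|=\kappa$.*

*Proof.* Take $K_n$, $h^n_\alpha$ and $S^n_\gamma$ from Lemma 3, and let $L$ be the topological sum of the $K_n$. Then
$$|L|\cdot\mathfrak c\le\kappa<\kappa^\omega=\prod_n\theta_n.$$

Put $E_n=\operatorname{span}\{h^n_\alpha:\alpha<\theta_n\}$. Regard $E=\prod_nE_n$ as a space of continuous functions on $L$. Let $E_{\rm fin}$ consist of the members of $E$ that vanish on all but finitely many $K_n$. Then $|E_{\rm fin}|\le\kappa$.

Enumerate $\omega\times\prod_n\theta_n$ as $\{(m_\xi,g_\xi):\xi<\kappa^\omega\}$. For each $\xi$, there are $\kappa^\omega$ functions $f\in E$ such that
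$$f|K_n=0\quad(n<m_\xi),\qquad f|K_n\in\{h^n_\alpha:\alpha\ge g_\xi(n)\}\quad(n\ge m_\xi).$$
Recursively choose such a function $f_\xi$ outside the span of $E_{\rm fin}\cup\{f_\eta:\eta<\xi\}$. This is possible because that span has size less than $\kappa^\omega$.

The set $B=\{f_\xi:\xi<\kappa^\omega\}$ is linearly independent, and each nonzero member of its span is nonzero on infinitely many $K_n$. Let $V=V(L,B)$. The map $x\mapsto\hat x$ is continuous, so $V$ is the linear span of a σ-compact set. Hence $V$ is σ-compact.

*Density.* Let $S\in[L]^{<\kappa}$, and choose $m$ with $|S|<\theta_m$. By (K1) and regularity, there is $g\in\prod_n\theta_n$ such that $h^n_\alpha$ vanishes on $S\cap K_n$ whenever $n\ge m$ and $\alpha\ge g(n)$. If $(m_\xi,g_\xi)=(m,g)$, then $f_\xi$ vanishes on $S$. Lemma 1 gives $d(V)=|V|=\kappa$.

*Pinning down number.* Let $f^j$, for $j<\kappa$, be nonzero members of $\operatorname{span}B$. For each $n\ge1$, choose $\gamma_n<\theta_n$ such that
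$$f^j|K_n\in\operatorname{span}\{h^n_\alpha:\alpha<\gamma_n\}\qquad\text{for all }j<\theta_{n-1}.$$
The set $S=\bigcup_{n\ge1}S^n_{\gamma_n}$ has size at most $\lambda$. For each $j$ there is $n\ge1$ with $j<\theta_{n-1}$ and $f^j|K_n\ne0$. By (K2), $S$ detects $f^j$. Lemma 1(2) gives $\operatorname{pd}(V)\le\lambda$. ∎

### Forcing the gaps

The factors below are variants of the familiar Hechler–Laver forcing that adds a gap.

**Proposition 5.** *Assume GCH. Let $\nu_n=\aleph_{n+1}$ and $\theta_n=\aleph_{\omega+n+2}$. There is a countably closed, cofinality-preserving forcing after which, for every $n$, we have $2^{\nu_n}\le\theta_n$ and there is a $(\nu_n,\theta_n)$-gap.*

*Proof.* Write $\lambda=\aleph_\omega$. A condition in $\mathbb P_n$ is a triple $(a,\delta,s)$ with
$$a\in[\theta_n]^{<\nu_n},\qquad\delta<\nu_n,\qquad s:a\times\delta\to\{0,1,*\}.$$
We view $s$ as a matrix with rows indexed by $a$. Put $(a',\delta',s')\le(a,\delta,s)$ if $a\subseteq a'$, $\delta\le\delta'$, $s\subseteq s'$, and
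$$s'(\alpha,i)\in\{*,\,s'(\beta,i)\}\quad\text{whenever }\alpha<\beta\text{ are in }a\text{ and }\delta\le i<\delta'. \tag{3}$$
The union of a decreasing sequence of length less than $\nu_n$ is a lower bound for it. If two conditions have the same $\delta$ and agree on their common rows, their union extends both.

Let $\mathbb P=\prod_n\mathbb P_n$, with full support. It is countably closed.

*Thinning.* Fix $n$, and let $r_\xi=((a^\xi_m,\delta^\xi_m,s^\xi_m))_{m<\omega}$, for $\xi<\theta_n$, be conditions. By GCH, $\rho^\lambda<\theta_n$ for all cardinals $\rho<\theta_n$. Apply the Δ-system lemma to the sets $\bigcup_m\{m\}\times a^\xi_m$, which have size at most $\lambda$. There are at most $2^\lambda<\theta_n$ possibilities for the sequence $(\delta^\xi_m)_m$ and for the entries in the rows of the root. So on a set of $\theta_n$ indices we have:

> (∗) For each $m$, the ordinal $\delta^\xi_m=\delta_m$ is constant, the sets $a^\xi_m$ form a Δ-system with root $R_m$, and the functions $s^\xi_m$ agree on $R_m\times\delta_m$.

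Any two of these conditions are compatible. In particular, $\mathbb P$ is $\lambda^{++}$-cc.

*Cofinalities and powers.* The same argument, using $\nu_n^{<\nu_n}=\nu_n$, shows that $\mathbb P_{\le n}=\prod_{m\le n}\mathbb P_m$ is $\nu_n^+$-cc. In the product of the remaining factors, decreasing sequences of length at most $\nu_n$ have lower bounds. By Easton's lemma [J, Chapter 15], every $\nu_n$-sequence of ordinals added by $\mathbb P$ is already added by $\mathbb P_{\le n}$.

Suppose a regular cardinal $\rho$ acquires cofinality $\sigma<\rho$. Then $\sigma$ is regular in the ground model. Countable closure excludes $\sigma=\omega$. The preceding paragraph excludes $\sigma=\nu_n$. The $\lambda^{++}$-cc excludes $\sigma\ge\lambda^+$. So all cofinalities are preserved.

Counting nice $\mathbb P_{\le n}$-names, of which there are at most $\theta_n^{\nu_n}=\theta_n$, gives $2^{\nu_n}\le\theta_n$ in the extension.

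*The gaps.* Fix $n$. A condition can always be extended by rows or columns consisting of $*$. So the generic filter gives a total matrix on $\theta_n\times\nu_n$. Let $p_\alpha$ be its row $\alpha$, with the entries $*$ omitted.

Given $\alpha<\beta$, take $(a,\delta,s)$ in the generic filter on $\mathbb P_n$ with $\alpha,\beta\in a$. By (3), $p_\alpha\setminus p_\beta$ is contained in $\delta\times\{0,1\}$, and so it can be computed from $s$. It is thus a ground model partial function with bounded domain in $\nu_n$. There are only $\nu_n$ such functions, which proves (G1).

If $\alpha<\beta$ are in $a$, we may append a column that is $*$ in the rows $\le\alpha$ and $0$ in the rows $>\alpha$. By density, $\operatorname{dom}p_\beta\setminus\operatorname{dom}p_\alpha$ is unbounded in $\nu_n$. This proves (G2).

For (G3), suppose that $r\in\mathbb P$ forces $\dot t:\nu_n\to\{0,1\}$ to extend unboundedly many $p_\alpha$. For each $\xi<\theta_n$, choose $r_\xi\le r$ and $\alpha_\xi\ge\xi$ such that
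$$\alpha_\xi\in a^\xi_n\qquad\text{and}\qquad r_\xi\Vdash p_{\alpha_\xi}\subseteq\dot t.$$
Thin out to obtain (∗). The root $R_n$ is bounded in $\theta_n$, and the sets $a^\xi_n\setminus R_n$ are pairwise disjoint. After discarding fewer than $\theta_n$ indices, each $a^\xi_n\setminus R_n$ lies above $R_n$ and contains $\alpha_\xi$.

Take two remaining indices $\xi\ne\eta$, and form the coordinatewise union of $r_\xi$ and $r_\eta$. In coordinate $n$, append column number $\delta_n$, with the entries
$$*\ \text{ on }R_n,\qquad0\ \text{ on }a^\xi_n\setminus R_n,\qquad1\ \text{ on }a^\eta_n\setminus R_n.$$
Requirement (3) holds relative to each of $r_\xi$ and $r_\eta$. The resulting common extension forces both $\dot t(\delta_n)=0$ and $\dot t(\delta_n)=1$, a contradiction. ∎

### A restriction in ZFC

**Proposition 6.** *Every regular σ-compact pd-example $X$ has a neat open subspace $Y$ that is a pd-example and satisfies $\mathfrak c<|Y|<|Y|^\omega$.*

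*Proof.* The space $X$ is Tychonoff, so every nonempty open set contains a nonempty neat cozero set. A maximal disjoint family of such sets has dense union and size at most $\operatorname{pd}(X)$. Some member $Y$ therefore satisfies $d(Y)>\operatorname{pd}(X)\ge\operatorname{pd}(Y)$.

Write $Y=\bigcup_nK_n$ with each $K_n$ compact. Put $\kappa=|Y|$ and $\lambda=\operatorname{pd}(Y)$.

Since $w(K_n)\le\kappa$, each $K_n$ carries at most $\kappa^\omega$ continuous real functions. Hence so does $Y$, and $w(Y)\le\kappa^\omega$. On the other hand, $w(Y)>\kappa$, since otherwise (F1) applied to a base would give $d(Y)\le\lambda$. So $\kappa<\kappa^\omega$, and in particular $\kappa\ne\mathfrak c$.

Suppose $\kappa<\mathfrak c$. Then $Y$ is zero-dimensional and every $K_n$ is scattered. Take an increasing chain $(M_\xi)_{\xi<\lambda^+}$ of elementary submodels of a large $H(\vartheta)$, each of size $\lambda$, with $M_\xi\in M_{\xi+1}$ and with the space $Y$ and the sequence $(K_n)$ in $M_0$. Let $M$ be its union.

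Since $d(Y)>\lambda$, there are nonempty clopen sets $U_\xi\in M_{\xi+1}$ with $U_\xi\cap M_\xi=\emptyset$. By (F1), some set $S$ of size at most $\lambda$ meets them all.

For $x\in S$, fix $n$ with $x\in K_n$. Among the clopen sets $W\in M$ containing $x$, choose one that minimizes first the Cantor–Bendixson height of $W\cap K_n$, and then the size of its finite top level. Let $x'$ be a point of that level. Then $x'\in M$.

If $U\in M$ is clopen and contains $x$, minimality applied to $U\cap W$ shows that $U$ contains that whole level. So $x'\in U$. Hence $\{x':x\in S\}$ meets every $U_\xi$. But this set is contained in some $M_\xi$, a contradiction. ∎

### Proof of Theorem C

CH holds in the extension given by Proposition 5. There, Proposition 4 gives a σ-compact locally convex $V$ with $\operatorname{pd}(V)\le\aleph_\omega$ and $d(V)=|V|=\aleph_{\omega+\omega}$. Since $2^{\aleph_n}<\aleph_{\omega+\omega}$ for every $n$, (F4) gives $\operatorname{pd}(V)=\aleph_\omega$.

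For the second statement, add $\aleph_{\omega_1}$ Cohen reals to a model of GCH. Then $\mathfrak c=\aleph_{\omega_1}\in\mathbf S$, so there is a locally convex pd-example. For every infinite $\lambda$ we have $2^\lambda\le\max(\mathfrak c,\lambda)^+$. By (F4), every neat regular pd-example therefore has size at most $\mathfrak c$. Proposition 6 now excludes regular σ-compact pd-examples. ∎

## 5. Large weight

### Proof of Theorem D

For (i), take $\lambda=\omega$ and $\mathbb F=\mathbb F_2$. For (ii), take $\lambda=\omega_1$ and $\mathbb F=\mathbb R$. Let $\kappa=\aleph_\omega$.

Start with GCH and any regular $\rho>\aleph_{\omega+1}$. Use Easton's product of Cohen forcings [J, Chapter 15] at the regular cardinals in $[\lambda,\aleph_{\omega+1}]$ to obtain
$$2^\lambda=\aleph_{\omega+1},\qquad2^\sigma=\rho\quad\text{for regular }\sigma\in(\lambda,\aleph_{\omega+1}].$$
Cofinalities are preserved, and $\rho=2^{2^\lambda}$. In case (ii), CH remains true. So $|\mathbb F|\le\kappa$ in both cases.

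For each $n\ge2$, the forcing adds $\rho$ distinct Cohen functions $\omega_n\to\{0,1\}$. Their proper initial segments lie in the ground model tree $2^{<\omega_n}$, which has size $\omega_n$. Coding initial segments by ordinals gives functions
$$b^n_\xi:\omega_n\to\omega_n\qquad(\xi<\rho),$$
any two of which differ at all sufficiently large arguments.

Work in the extension. Fix a linearly independent family $(e_\eta)_{\eta<\kappa}$ in $\mathbb F^\lambda$. List $\omega\times\prod_{n\ge2}\omega_n$, with repetitions, as $((m_\xi,g_\xi))_{\xi<\rho}$. On the set
$$L=\{(n,\alpha,i):2\le n<\omega,\ \alpha<\omega_n,\ i<\lambda\}$$
define
$$f_\xi(n,\alpha,i)=\begin{cases}e_{b^n_\xi(\alpha)}(i)&\text{if }n\ge m_\xi\text{ and }\alpha\ge g_\xi(n),\\0&\text{otherwise.}\end{cases}$$
Write $L_{n,\alpha}=\{(n,\alpha,i):i<\lambda\}$.

Let $f$ be a nontrivial linear combination of the $f_\xi$. For every sufficiently large $n$, and then for all sufficiently large $\alpha<\omega_n$, the restriction $f|L_{n,\alpha}$ is a nontrivial combination of distinct $e_\eta$. So $L_{n,\alpha}$ detects $f$. In particular, $B=\{f_\xi:\xi<\rho\}$ is linearly independent and has size $\rho$. Thus $V=V(L,B)$ has weight $\rho$.

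Given nonzero $f^j\in\operatorname{span}B$ for $j<\kappa$, choose $n_j$ such that the statement above holds for $f^j$ and all $n\ge n_j$. By regularity, for each $n\ge2$ there is $\alpha_n<\omega_n$ such that $L_{n,\alpha_n}$ detects every $f^j$ with $j<\omega_{n-1}$ and $n_j\le n$. The set $\bigcup_nL_{n,\alpha_n}$ has size $\lambda$ and detects all the $f^j$. Hence $\operatorname{pd}(V)\le\lambda$.

If $S\in[L]^{<\kappa}$, then $\{\alpha:S\cap L_{n,\alpha}\neq\emptyset\}$ is bounded in $\omega_n$ for all large $n$. So some $f_\xi$ vanishes on $S$. Lemma 1 gives $d(V)=|V|=\kappa$.

Finally, $\kappa<2^{\operatorname{pd}(V)}$ by (F4). This gives $\operatorname{pd}(V)=\lambda$, using CH in case (ii). ∎

## 6. Monotonically normal spaces

For completeness we treat the last class in Problem 2.7. The proof is a calibre argument of the kind studied by Gartside [G], and we claim no novelty for it.

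**Proposition 7.** *Every monotonically normal space satisfies $\operatorname{pd}(X)=d(X)$.*

*Proof.* Monotone normality is hereditary. So by (F2) it suffices to rule out a neat pd-example $X$. Put $\lambda=\operatorname{pd}(X)$.

By monotone normality, there is an operator assigning to each open $U$ and $x\in U$ an open set $H(x,U)$ with $x\in H(x,U)\subseteq U$, such that
$$H(x,U)\cap H(y,U')\ne\emptyset\quad\Longrightarrow\quad x\in U'\ \text{ or }\ y\in U.$$

For $\alpha<\lambda^+$, recursively choose
$$x_\alpha\in U_\alpha=X\setminus\overline{\{x_\beta:\beta<\alpha\}},$$
and put $W_\alpha=H(x_\alpha,U_\alpha)$. By (F1), there is $A\subseteq\lambda^+$ of size $\lambda^+$ such that the sets $H(x_\alpha,W_\alpha)$, $\alpha\in A$, have a common point. If $\alpha<\beta$ are in $A$, then $x_\alpha\notin W_\beta$, and so $x_\beta\in W_\alpha$.

For $\alpha\in A$, let $\alpha'$ be the next element of $A$, and put $O_\alpha=H(x_\alpha,U_\alpha\setminus\{x_{\alpha'}\})$. Then $O_\alpha\cap W_{\alpha'}=\emptyset$. Hence, for $\alpha<\beta$ in $A$, we have $x_\beta\notin O_\alpha$ and $x_\alpha\notin O_\beta$.

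The sets $H(x_\alpha,O_\alpha)$, $\alpha\in A$, are therefore pairwise disjoint. This is impossible, since the cellularity of $X$ is at most $\lambda$. ∎
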